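\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\newtheorem{recollection}[equation]{Recollection}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ii}{\mathtt i}
\newcommand{\vac}{\mathbf 1}
\newcommand{\UU}{\mathscr U}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
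\newcommand{\x}{\mathfrak x}
\newcommand{\NN}{\mathsf N}
\newcommand{\dil}[1]{\mathfrak d_{#1}^{\ast}}
\newcommand{\ctensor}{\mathbin{\widehat\otimes}}
\newcommand{\LS}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}

\title[Permutation-twisted enveloping algebras]{Permutation-twisted enveloping
algebras: arbitrary twists and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a vertex operator algebra $V$ and twists of finite order, Gao and Zhu
identified the permutation-twisted enveloping algebra of $V^{\otimes N}$ with a
completed tensor product of rescaled enveloping algebras of $V$. We extend this
isomorphism to all locally finite elements of the wreath product, including
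logarithmic twists, and to graded vertex superalgebras that merely carry
operators $L_n$, $n\ge-1$, obeying the conformal commutator formula. We then
prove a converse. For a M\"obius vertex algebra with integral weights bounded
below, an isomorphism of this form for a single $N\ge2$ forces such operators
to exist; in the self-dual case of CFT type it forces a conformal vector.
Without these operators, even the Zhu algebras can differ. The main tool is a
norm theorem which holds for every vertex superalgebra over every field and
allows wild ramification.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For an $N$-cycle $\sigma$, a $\sigma$-twisted $V^{\otimes N}$-module should be
a $V$-module placed on the $N$-fold cover of the punctured disc. This principle
makes two assertions: that $N$ copies of $V$ on the disc can be traded for one
copy on the cover, and that the coordinate $z=t^N$ on the cover can be traded
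for $t$. We treat them separately. The first needs no hypothesis on $V$. The
second needs a weak form of conformal symmetry, which we determine.

\subsection*{What is known}

Barron, Dong and Mason \cite{BDM02} proved the module equivalence for a vertex
operator algebra (VOA), allowing an additional diagonal automorphism of finite
order. For vertex operator superalgebras, cycles of odd and even length were
treated in \cite{Bar16} and \cite{BV14}; even cycles lead to parity-twisted
modules. Dong, Xu and Yu obtained the corresponding isomorphisms of Zhu
algebras \cite{DXY22,DXY23}.

The closest result to ours is that of Gao and Zhu \cite[\S10]{GZ26}. If $V$ is
a VOA in characteristic zero, $g$ is a diagonal automorphism of finite order,
and $\sigma$ has cycle lengths $N_1,\dots,N_r$, they prove
\[
 \UU_{\sigma g}(V^{\otimes N})\cong
 \dil{N_1}\UU_{g^{N_1}}(V)\ctensor\cdots\ctensor\dil{N_r}\UU_{g^{N_r}}(V).
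\]
Here $\UU_g$ is the twisted enveloping algebra, and $\dil N$ divides degrees
and filtration indices by $N$. All of these results assume finite order, a
conformal vector and characteristic zero. Twisted modules for automorphisms of
infinite order involve complex powers and logarithms; their general theory is
due to Huang, Bakalov and Huang--Yang \cite{H10,Bak16,HY19}.

\subsection*{What descent makes possible}

To a vertex superalgebra $\B$ on a separable cover of the punctured disc we
attach its norm $\Nm\B$, the tensor product of its Galois conjugates.
Theorem~\ref{thm:norm} says that $\B$ and $\Nm\B$ have the same modules. It
requires no grading and no restriction on the characteristic.

Over $\C$, call a graded vertex superalgebra \emph{weakly quasi-conformal} if
it has operators $L_n$, $n\ge-1$, which commute with vertex operators in the
way that Virasoro modes do (Definition~\ref{def:wqc}). They need not come from
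a vector or satisfy the Virasoro relations. Let $\tau$ be an element of the
wreath product whose cycle products $g_1,\dots,g_r$ are locally finite and
commute with the $L_n$. Theorem~\ref{thm:main} gives
\[
 \UU_\tau(V^{\otimes N})\cong
 \dil{N_1}\UU_{h_1}(V)\ctensor\cdots\ctensor\dil{N_r}\UU_{h_r}(V),
 \qquad h_c=g_c\,e^{2\pi\ii(1-N_c)L_0}.
\]
The weights of $V$ may be complex and its weight spaces infinite-dimensional.
For a vertex operator superalgebra the theorem applies to \emph{every} element
of $\Aut(V)\wr\mathfrak S_N$, whether or not it is semisimple or of finite
order. Corollary~\ref{cor:wild} gives a module equivalence in positive
characteristic, which covers $p$-cycles in characteristic $p$.

\subsection*{What the isomorphism requires}

For an $N$-cycle, the isomorphism has the form
\[
 J_{n/N}(a\otimes\vac\otimes\cdots\otimes\vac)\longmapsto J_n(\Delta a)
\]
for a linear bijection $\Delta$ of $V$. Suppose that the weights of $V$ are
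integral and bounded below, and fix $N\ge2$. Theorem~\ref{thm:converse} shows
that a homomorphism of this form, with $\Delta$ locally finite, exists if and
only if $V$ is weakly quasi-conformal. For a M\"obius vertex algebra no
condition on the bijection $\Delta$ is needed. For a self-dual M\"obius vertex
algebra of CFT type, the homomorphism exists if and only if $V$ is a VOA.

The converse concerns maps of the displayed form. We do not decide whether an
abstract isomorphism for a given $V$ has the same consequence. An abstract
isomorphism can certainly fail to exist: Proposition~\ref{prop:critical} gives
a M\"obius vertex algebra for which the two Zhu algebras are non-isomorphic
for every $N\ge2$.

\subsection*{Where the ideas come from}

Local systems of fields are due to Li \cite{Li96} and were applied to
permutation twists in \cite{BDM02}. The comparison of locality in $z$ and in
$t$ appears, for $z=t^N$, in \cite{BDM02,Li07,GZ26}; Lemma~\ref{lem:branches}
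is its extension to all separable covers. Viewing twisted modules through
descent follows Frenkel and Szczesny \cite{FS04}, and our norm imitates the
norm of algebras \cite{F98}. We also use Zhu's operators $Y[a,x]$ and $L[0]$
\cite{Z96} and the pseudoderivations of Etingof and Kazhdan \cite{EK00}.

\subsection*{Organization of the paper}

Part~1 proves the norm theorem. Part~2 defines enveloping algebras for locally
finite automorphisms and recovers them from their graded modules. In Part~3,
Section~\ref{sec:setup} treats the cycles and the change of coordinate,
Section~\ref{sec:converse} prepares the converse, and Section~\ref{sec:main}
proves the main theorems and their applications.

\subsection*{Conventions}

Vertex algebra means vertex superalgebra, with no grading by weights unless
one is specified. Modules are $\Z/2$-graded and structure maps are even.
Tensor products and permutations follow the Koszul sign rule, and $\pm$
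denotes the sign attached to interchanging two homogeneous elements. In
Part~1 the ground field $\kk$ is arbitrary. Afterwards it is $\C$, unless we
say otherwise.

\part{Formal calculus on covers}

\section{Fields on a cover of the punctured disc}\label{sec:fields}

\subsection{Covers}

\begin{notation}\label{nota:cover}
Put $K=\kk\LS z$. A \textbf{cover} is a $K$-algebra
$A=A_1\times\cdots\times A_r$ with $A_c=\kk\LS{t_c}$, where $z$ acts on $A_c$
as a series $\rho_c\in t_c\kk[[t_c]]$ with $\rho_c'\ne0$. If $N_c$ is the
order of $\rho_c$, then $A_c$ is a separable extension of $K$ with basis
$1,t_c,\dots,t_c^{N_c-1}$. The characteristic may divide $N_c$. We regard $K$
itself as the cover with $t=z$.

Fix a finite Galois extension $E/K$ splitting $A$, and let $I$ be the set of
$K$-algebra maps $A\to E$. It has $N=\sum_cN_c$ elements.
\end{notation}

For a finite \'etale $K$-algebra $B$, Hensel's lemma extends the Taylor
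expansion $K\to K[[x]]$ uniquely to a ring map $B\to B[[x]]$ which is the
identity modulo $x$. We write it as $f\mapsto f(z+x)$. By uniqueness, it
commutes with $K$-algebra maps, and $Y(f,x)f'=f(z+x)f'$ makes $B$ a
commutative vertex algebra.

\begin{definition}
A \textbf{vertex $B$-algebra} is a vertex algebra over $\kk$ with a $B$-module
structure such that
\begin{equation}\label{eq:sesqui}
 Y(fa,x)f'b=f(z+x)f'\,Y(a,x)b\qquad(f,f'\in B).
\end{equation}
\end{definition}

By \eqref{eq:sesqui}, the balancing relations in a tensor product over $\kk$
span an ideal. Hence tensor products over $B$, and extensions of scalars, are
again vertex algebras of this kind.

\subsection{Locality}

\begin{notation}
Fix a superspace $M$, and put
\begin{align*}
 \E&=\Hom(M,M\LS z),&
 \E^{(2)}&=\Hom\bigl(M,M[[z_1,z_2]][z_1^{-1},z_2^{-1}]\bigr),\\
 \E^{12}&=\Hom(M,M\LS{z_1}\LS{z_2}),&
 \E^{21}&=\Hom(M,M\LS{z_2}\LS{z_1}).
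\end{align*}
Thus $\E^{(2)}=\E^{12}\cap\E^{21}$. Set $\E_A=A\otimes_K\E$ and
$\E_A^{*}=A\otimes_K\E^{*}\otimes_KA$ for $*=(2),12,21$, the two copies of $K$
acting through $z_1$ and $z_2$. Since
$M[[t_c]]=\bigoplus_{0\le i<N_c}t_c^iM[[z]]$, the space $\E_A$ is the product
of the spaces $\E$ formed in the variables $t_c$. Likewise $\E_A^*$ is the
product, over pairs $(c,d)$, of the spaces $\E^*$ formed in the variables
$t_{c,1},t_{d,2}$.

Let $\delta\in A\otimes_\kk A$ have components $t_{c,1}-t_{c,2}$ at $(c,c)$
and $1$ at $(c,d)$ for $c\ne d$. For $K$-algebra maps $\iota,\kappa\colon A\to
B$, with $B$ finite \'etale, define
\[
 \epsilon_{\iota\kappa}\colon\E_A^{(2)}\to(B\otimes_K\E)[[x]],\qquad
 f\otimes G\otimes f'\mapsto(\iota f)(z+x)\,\kappa(f')\otimes G(z+x,z).
\]
We write $\epsilon_{\iota\kappa}(f\otimes f')=(\iota f)(z+x)\kappa(f')$ on
$A\otimes_\kk A$ as well. The map $\epsilon=\epsilon_{\id,\id}$ takes the
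$(c,c)$-components and substitutes $t_{c,2}=t_c$ and
$t_{c,1}=t_c(z+x)=t_c+x/\rho_c'(t_c)+\cdots$. In particular,
$\epsilon(\delta)$ is invertible in $A\LS x$.
\end{notation}

\begin{definition}
Homogeneous $a,b\in\E_A$ have products $a(1)b(2)\in\E_A^{12}$ and
$b(2)a(1)\in\E_A^{21}$. They are \textbf{$A$-local} if
$\delta^na(1)b(2)=\pm\delta^nb(2)a(1)$ for some $n\ge0$. The common value lies
in $\E_A^{(2)}$, and
\begin{equation}\label{eq:product}
 Y_\E(a,x)b=\epsilon(\delta)^{-n}\,\epsilon\bigl(\delta^na(1)b(2)\bigr)
 \in\E_A\LS x
\end{equation}
does not depend on $n$. For $A=K$ we simply say \textbf{local}.

A \textbf{module structure} on $M$ for a vertex $A$-algebra $\B$ is an even
$A$-linear map $F\colon\B\to\E_A$ whose values are pairwise $A$-local, such
that
\[
 F(\vac)=\id_M,\qquad F(Y(a,x)b)=Y_\E(F(a),x)F(b).
\]
\end{definition}

Modules for $K\otimes V$ are the usual weak $V$-modules. In general
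$\B=\prod_c\B_c$ with $\B_c$ a vertex $A_c$-algebra, and a $\B$-module is a
superspace with supercommuting module structures for the $\B_c$.

The next lemma is Li's theorem on local systems \cite{Li96}. We include a proof
valid in every characteristic.

\begin{lemma}\label{lem:li}
Every set of pairwise local homogeneous elements of $\E$ lies in a graded
subspace $\CC\subset\E$ of pairwise local elements which is a vertex
$K$-algebra under $Y_\E$.
\end{lemma}

\begin{proof}
Take a maximal graded subspace $\CC$ of pairwise local elements containing the
set. By maximality it contains $\id_M$ and is stable under $K$. If $a,b,c$ are
pairwise local and $n$ is large, then
\[
 G=\prod_{i<j}(z_i-z_j)^n\,a(z_1)b(z_2)c(z_3)
\]
is independent of the order of the three fields, up to Koszul signs. Its
values therefore lie in $M[[z_1,z_2,z_3]][(z_1z_2z_3)^{-1}]$. Put
$u=y^nY_\E(b,y)c\in\E[[y]]$ and $P=(z_1-z_3)^n(z_1-z_3-y)^n$. Substituting
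$z_2=z_3+y$ gives
\[
 P\,a(z_1)u(z_3)=G(z_1,z_3+y,z_3)=\pm P\,u(z_3)a(z_1).
\]
Modulo any power of $y$, the polynomial $P$ divides a power of $z_1-z_3$. So
the coefficients of $u$ are local with $a$. Repeating the argument with such a
coefficient in place of $a$ shows that they are local with one another. Hence
$\CC$ is closed under $Y_\E$.

Now substitute $z_1=z+x$ and $z_3=z$. We find that $Y_\E(a,x)Y_\E(b,y)c$ is the
expansion in $\CC\LS x\LS y$ of
\[
 G(z+x,z+y,z)\big/\bigl(xy(x-y)\bigr)^n.
\]
Starting with the pair $(a,c)$ or $(a,b)$ shows in the same way that
$\pm Y_\E(b,y)Y_\E(a,x)c$ and $Y_\E(Y_\E(a,x-y)b,y)c$ are its expansions in
$\CC\LS y\LS x$ and $\CC\LS y\LS{x-y}$. This gives the Jacobi identity. The
vacuum and creation properties and \eqref{eq:sesqui} are read off from
\eqref{eq:product}.
\end{proof}

The \textbf{components} of $a\in\E_A$ are its coordinates in $\E$ with respect
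to a $K$-basis $(e_i)$ of $A$. For $\iota\in I$ put
$a^\iota=(\iota\otimes1)a\in E\otimes_K\E$. When the components of $a$ are
local with those of $b$, we define $Y_\E(a^\iota,x)b^\kappa$ by extending
scalars according to \eqref{eq:sesqui}.

\begin{lemma}\label{lem:branches}
Homogeneous $a,b\in\E_A$ are $A$-local if and only if
\begin{enumerate}
\item the components of $a$ are local with those of $b$, and
\item $Y_\E(a^\iota,x)b^\kappa$ has no negative powers of $x$ whenever
$\iota\ne\kappa$ in $I$.
\end{enumerate}
In this case \eqref{eq:product} agrees with the product obtained from $\E$ by
extending scalars to $A$.
\end{lemma}

\begin{proof}
If $\iota$ and $\kappa$ factor through different $A_c$, then
$\epsilon_{\iota\kappa}(\delta)=1$. Otherwise
$\epsilon_{\iota\kappa}(\delta)=(\iota t_c)(z+x)-\kappa t_c$. Since $t_c$
generates $A_c$, it follows that $\epsilon_{\iota\kappa}(\delta)$ is a unit of
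$E[[x]]$ for $\iota\ne\kappa$ and is divisible by $x$ for $\iota=\kappa$.

Condition (i) says that, for large $n$,
\begin{equation}\label{eq:G}
 G:=(z_1-z_2)^na(1)b(2)=\pm(z_1-z_2)^nb(2)a(1)\in\E_A^{(2)}.
\end{equation}
When it holds,
$Y_\E(a^\iota,x)b^\kappa=x^{-n}\epsilon_{\iota\kappa}(G)$.

Suppose that $a,b$ are $A$-local, and put $G_0=\delta^na(1)b(2)$. Each
component of $\delta$ divides $z_1-z_2$ in $\kk[[t_{c,1},t_{d,2}]]$, so
\eqref{eq:G} holds. From $\delta^nG=(z_1-z_2)^nG_0$ we get
\[
 x^{-n}\epsilon_{\iota\kappa}(G)
 =\epsilon_{\iota\kappa}(\delta)^{-n}\epsilon_{\iota\kappa}(G_0).
\]
For $\iota\ne\kappa$ this is a power series, which proves (ii). The same
equality for $\iota=\kappa=\id_A$ proves the last assertion.

Conversely, assume (i) and (ii). Then $x^n$ divides
$\epsilon_{\iota\kappa}(\delta^nG)$ for all $\iota,\kappa\in I$. Write
$\delta^nG=\sum e_i\otimes G_{ij}\otimes e_j$. By separability, the square
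matrices $((\iota e_i)(z+x))$ and $(\kappa e_j)$ are invertible over $E[[x]]$.
Hence $x^n$ divides every $G_{ij}(z+x,z)$. An element of $\E^{(2)}$ which
vanishes at $z_1=z_2$ is divisible by $z_1-z_2$. By induction,
$\delta^nG=(z_1-z_2)^nG_0$ for some $G_0\in\E_A^{(2)}$. Multiplication by
$z_1-z_2$ is injective on $\E_A^{12}$ and on $\E_A^{21}$. Cancelling it in
each of these spaces gives $\delta^na(1)b(2)=G_0=\pm\delta^nb(2)a(1)$.
\end{proof}

\section{The norm of a vertex algebra}\label{sec:norm}

\begin{construction}
Let $\B$ be a vertex $A$-algebra. For $\iota\in I$ put
$\B^\iota=E\otimes_{A,\iota}\B$. An element $\gamma\in\Gal(E/K)$ maps
$\B^\iota$ to $\B^{\gamma\iota}$ by $e\otimes b\mapsto\gamma(e)\otimes b$. It
therefore acts semilinearly on the tensor product of the $\B^\iota$ over $E$.
The \textbf{norm} of $\B$ is the vertex $K$-algebra
\[
 \Nm\B=\Bigl(\bigotimes_{\iota\in I}\B^\iota\Bigr)^{\Gal(E/K)}.
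\]
By Galois descent, $E\otimes_K\Nm\B=\bigotimes_\iota\B^\iota$. For $b\in\B$,
let $j_\iota(b)$ be the tensor with $1\otimes b$ in position $\iota$ and the
vacuum elsewhere.
\end{construction}

\begin{theorem}\label{thm:norm}
Let $\kk$ be any field, $A$ a cover, and $\B$ a vertex $A$-algebra. On every
superspace $M$, the formula
\begin{equation}\label{eq:norm}
 (1\otimes\widetilde F)(j_\iota(b))=F(b)^\iota\qquad(b\in\B,\ \iota\in I)
\end{equation}
defines a bijection between $\Nm\B$-module structures $\widetilde F$ and
$\B$-module structures $F$. A linear map between modules commutes with the
fields of $\Nm\B$ if and only if it commutes with those of $\B$.
\end{theorem}

\begin{proof}
Fix $\CC\subset\E$ as in Lemma~\ref{lem:li}. Say that two vertex subalgebras
\emph{commute} if $Y(u,x)v$ has no negative powers for $u$ in the first and
$v$ in the second. We claim that the following data are equivalent:
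\begin{enumerate}[label=\textup{(\alph*)}]
\item a homomorphism of vertex $K$-algebras $\Nm\B\to\CC$;
\item a Galois-equivariant homomorphism of vertex $E$-algebras
$\bigotimes_\iota\B^\iota\to E\otimes_K\CC$;
\item homomorphisms $f_\iota\colon\B^\iota\to E\otimes_K\CC$ with pairwise
commuting images and $f_{\gamma\iota}\gamma=\gamma f_\iota$;
\item a homomorphism of vertex $A$-algebras $F\colon\B\to A\otimes_K\CC$ such
that $F(\B)^\iota$ and $F(\B)^\kappa$ commute for $\iota\ne\kappa$.
\end{enumerate}
Galois descent identifies (a) with (b). It also identifies (c) with (d), since
$E\otimes_K\B=\prod_\iota\B^\iota$ and $E\otimes_KA=E^I$. Restriction leads
from (b) to (c). For the inverse, order $I$ and send
\[
 b_1\otimes\cdots\otimes b_N\longmapsto
 f_1(b_1)_{(-1)}\cdots f_N(b_N)_{(-1)}\vac.
\]
For $u,v$ in commuting subalgebras, the vertex operators supercommute,
$Y(u_{(-1)}v,x)=Y(u,x)Y(v,x)$, and $u_{(-1)}v$ is $E$-bilinear by
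\eqref{eq:sesqui}. Hence this map is well defined and is a homomorphism. It is
the only one extending the $f_\iota$, because the $j_\iota(\B)$ generate the
tensor product as a vertex $E$-algebra. This uniqueness gives equivariance.

Data of type (a) are the $\Nm\B$-module structures with values in $\CC$. By
Lemma~\ref{lem:branches}, data of type (d) are the $\B$-module structures with
components in $\CC$. By Lemmas~\ref{lem:li} and~\ref{lem:branches}, every
module structure of either kind arises for some $\CC$. The correspondence
satisfies \eqref{eq:norm}, which determines each of $F,\widetilde F$ from the
other without reference to $\CC$. This proves the bijection.

Finally, given a linear map between two modules, the elements of
$E\otimes_K\Nm\B$ whose fields it intertwines form a vertex $E$-subalgebra, by
\eqref{eq:product}. This subalgebra is everything if and only if it contains
all $j_\iota(b)$.
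\end{proof}

\begin{lemma}\label{lem:coordinate}
Let $A=\kk\LS t$ with $z=\rho(t)$, and let $\B$ be a vertex $A$-algebra. Let
$\B'$ be a vertex $\kk\LS t$-algebra with $t$ in the role of $z$. Suppose that
$R\colon\B\to\B'$ is an even $A$-linear bijection with $R\vac=\vac$ and
\begin{equation}\label{eq:R}
 R\,Y(u,\rho(t+y)-\rho(t))v=Y(Ru,y)Rv.
\end{equation}
Then $F'\mapsto F'R$ is a bijection from $\B'$-module structures to
$\B$-module structures.
\end{lemma}

\begin{proof}
On both sides the fields lie in $\Hom(M,M\LS t)$, and locality refers to
$t_1-t_2$. The invertible substitution $x=\rho(t+y)-\rho(t)$ turns $t(z+x)$
into $t+y$. It therefore turns the product \eqref{eq:product} for $z$ into the
product for $t$, and \eqref{eq:R} matches the remaining axioms.
\end{proof}

\part{Enveloping algebras for general twists}

\section{Twisted modules}\label{sec:twisted}

From now on $\kk=\C$. Put
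\[
 \Lambda=\bigoplus_{\alpha\in\C/\Z}z^\alpha K[\log z],
\]
with Taylor map $e^{x\partial_z}$. Its monodromy automorphism $\mu$ fixes $K$,
sends $z^\alpha$ to $e^{2\pi\ii\alpha}z^\alpha$, and sends $\log z$ to
$\log z+2\pi\ii$. We have $\Lambda^\mu=K$. Scalars are extended to $\Lambda$
by \eqref{eq:sesqui}.

Let $g$ be a locally finite automorphism of a vertex algebra $V$. Its Jordan
decomposition is $g=g_se^{2\pi\ii\mathcal N}$, where $g_s$ is a semisimple
automorphism and $\mathcal N$ is a locally nilpotent derivation commuting with
$g_s$ \cite[\S4]{Bak16}.

\begin{definition}
A \textbf{weak $g$-twisted $V$-module} is a superspace $M$ with an even linear
map $Y_M\colon V\to\Lambda\otimes_K\E$, whose values have pairwise local
components, such that
\[
 Y_M(\vac)=\id_M,\qquad \mu Y_M(ga)=Y_M(a),\qquad
 Y_M(Y(a,x)b)=Y_\E(Y_M(a),x)Y_M(b).
\]
\end{definition}

This is the definition in \cite[\S4]{Bak16}, whose automorphism is our
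$g^{-1}$. For $g$ of finite order it is the usual notion, with the convention
of \cite{GZ26}.

\begin{lemma}\label{lem:form}
Let $\mathcal V(V,g)$ be the vertex $K$-algebra of invariants of
$\mu\otimes g^{-1}$ in $\Lambda\otimes V$. Then
$\Lambda\otimes_K\mathcal V(V,g)=\Lambda\otimes V$, and weak $g$-twisted
$V$-modules are the same as $\mathcal V(V,g)$-modules.
\end{lemma}

\begin{proof}
Choose a basis of $V$ with $g_sa_i=e^{2\pi\ii\alpha_i}a_i$. The elements
$z^{\alpha_i+\mathcal N}a_i$ are invariant and form a $\Lambda$-basis of
$\Lambda\otimes V$. As $\Lambda^\mu=K$, they form a $K$-basis of
$\mathcal V(V,g)$. The equivariance axiom says that the $\Lambda$-linear
extension of $Y_M$ intertwines $\mu\otimes g^{-1}$ with $\mu\otimes1$.
Equivalently, it is the extension of a $K$-linear map
$\mathcal V(V,g)\to\E$. The other axioms hold before extending scalars if and
only if they hold afterwards.
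\end{proof}

A vertex algebra is \textbf{graded} if $V=\bigoplus_{\lambda\in\C}V_\lambda$,
compatibly with parity, with $\vac\in V_0$ and
$\wt a_{(k)}b=\wt a+\wt b-k-1$. We write $H$ for the weight operator and $T$
for the translation operator. Automorphisms of graded vertex algebras are
required to commute with $H$.

\begin{recollection}[{\cite[\S5]{Bak16}}]\label{rec:borcherds}
Let $V$ be graded, and let $V^{[n]}$ be the eigenspace of
$g_se^{-2\pi\ii H}$ for $e^{2\pi\ii n}$. By the proof of
Lemma~\ref{lem:form}, an equivariant $Y_M$ has the form
\[
 Y_M(a,z)=\sum_{n\in\C}J_n(z^{-\mathcal N}a)\,z^{-n-\wt a},
\]
where $J_n$ vanishes on the eigenspaces other than $V^{[n]}$. Thus the
\textbf{mode} $J_n(a)$ is the coefficient of $z^{-n-\wt a}(\log z)^0$. Such a
map $Y_M\colon V\to\Lambda\otimes_K\E$ is a twisted module structure if and
only if $J_n(\vac)=\delta_{n,0}$ and
\begin{multline}\label{eq:borcherds}
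 \sum_{i\ge0}(-1)^i\binom ki
 \Bigl(J_{m+k-i}(a)J_{n+i}(b)\mp(-1)^kJ_{n+k-i}(b)J_{m+i}(a)\Bigr)\\
 =\sum_{j\ge0}J_{m+n+k}
 \Bigl(\Bigl(\tbinom{m+\wt a-1+\mathcal N}{j}a\Bigr)_{(k+j)}b\Bigr)
\end{multline}
for homogeneous $a\in V^{[m]}$, $b\in V^{[n]}$ and $k\in\Z$. This is the
ordinary Borcherds identity, with its Koszul sign, for the elements
$z^{m+\wt a-1+\mathcal N}a$ and $z^{n+\wt b-1+\mathcal N}b$ of
$\mathcal V(V,g)$.
\end{recollection}

\section{Enveloping algebras and their reconstruction}\label{sec:enveloping}

We use the almost-canonically seminormed rings of \cite{DGK,GL26,GZ26},
allowing complex degrees and always assuming completeness. For a $\C$-graded
superalgebra $U$ and real $s$, let $U_{\le-s}$ be the sum of the $U_p$ with
$\re p\le-s$.

\begin{definition}
An \textbf{almost-canonically seminormed ring} is a $\C$-graded superalgebra
$U$ with decreasing graded left ideals $\NN^sU$, $s\in\mathbb R$, such that
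\begin{enumerate}
\item $U_p=\varprojlim_sU_p/\NN^sU_p$ for all $p$;
\item $\NN^sU$ is the degreewise closure of $UU_{\le-s}$;
\item $(\NN^sU)U_q\subset\NN^{s-\re q}U$.
\end{enumerate}
An \textbf{admissible graded $U$-module} is a $\C$-graded module in which the
real parts of the degrees are bounded below and each vector is killed by some
$\NN^sU$.
\end{definition}

The rescaled ring $\dil NU$ has $(\dil NU)_p=U_{Np}$ and
$\NN^s\dil NU=\NN^{Ns}U$. The ring $U\ctensor U'$ is the degreewise completion
of $U\otimes U'$, with the total grading, for the left ideals
$\sum_{i+j=s}\NN^iU\otimes\NN^jU'$. A vector killed by $\NN^sU$ and $\NN^sU'$
is killed by the ideal of index $2s$. Hence an admissible graded
$U\ctensor U'$-module is a graded superspace with supercommuting admissible
actions of $U$ and $U'$.

\begin{construction}
Let $\mathbb U$ be the free algebra on symbols $J_n(a)$, linear in
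$a\in V^{[n]}$, of degree $-n$ and of the parity of $a$. Complete it
degreewise with respect to the ideals $\mathbb U\mathbb U_{\le-s}$. The sums
in \eqref{eq:borcherds} converge in the completion. The \textbf{$g$-twisted
enveloping algebra} $\UU_g(V)$ is the quotient by the degreewise closure of
the ideal generated by the relations $J_n(\vac)=\delta_{n,0}$ and
\eqref{eq:borcherds}. We omit $g$ when it is the identity.
\end{construction}

This is an almost-canonically seminormed ring. For a VOA and $g$ of finite
order it is the algebra of \cite[\S5]{GZ26}; compare \cite{HY19} for general
$g$. By Recollection~\ref{rec:borcherds}, its admissible graded modules are
the weak $g$-twisted $V$-modules with a $\C$-grading, bounded below in real
part, for which $J_n(a)$ has degree $-n$.

\begin{lemma}\label{lem:reconstruct}
Let $U,U'$ be almost-canonically seminormed rings. Suppose that on every
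graded superspace we are given a bijection between admissible graded
$U$-module and $U'$-module structures, and that a linear map between such
modules is $U$-linear if and only if it is $U'$-linear. Then there is a unique
graded isomorphism $\varphi\colon U\to U'$ such that $u$ and $\varphi(u)$ act
identically on corresponding modules. It satisfies
$\varphi(\NN^sU)=\NN^sU'$.
\end{lemma}

\begin{proof}
The quotient $P'_s=U'/\NN^sU'$ is an admissible graded module whose degrees
have real part greater than $-s$. By separatedness, an element of $U'$ acting
as zero on all $P'_s$ is zero. The same holds for $U$.

Let $u\in U_p$. The projections among the $P'_s$ are $U$-linear, so the
elements $u\cdot1\in(P'_s)_p$ are compatible. They define
$\varphi(u)\in U'_p$. Let $m$ be a vector of an admissible graded module. For
large $s$ there is a $U'$-linear map from $P'_s$ sending $1$ to $m$. It is
$U$-linear, so $um=\varphi(u)m$. By the first paragraph, this property
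characterizes $\varphi(u)$ and makes $\varphi$ a homomorphism. Exchanging $U$
and $U'$ gives its inverse.

Finally, a homogeneous $u$ lies in $\NN^sU$ if and only if it kills the
degree-zero part of every admissible graded module whose degrees have real
part greater than $-s$. Necessity follows from the density of $UU_{\le-s}$,
and sufficiency from the module $U/\NN^sU$. This description is preserved by
$\varphi$.
\end{proof}

\part{Permutation orbifolds}

\section{Set-up: cycles and dilations}\label{sec:setup}

\subsection{The cycles of a wreath product element}

\begin{notation}\label{nota:wreath}
Let $\x_a^i\in V^{\otimes N}$ have $a$ in position $i$ and the vacuum
elsewhere, and put $\x_a=\x_a^1$. Let $\tau\in\Aut(V)\wr\mathfrak S_N$ lie
over a permutation $\sigma$, so that $\tau\x_a^i=\x_{\gamma_ia}^{\sigma(i)}$
with $\gamma_i\in\Aut(V)$. Let $N_1,\dots,N_r$ be the cycle lengths of
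$\sigma$. Choose a position $i_c$ in the $c$-th cycle, and define the
\textbf{cycle product} $g_c$ by
\[
 \tau^{N_c}\x_a^{i_c}=\x_{g_ca}^{i_c}.
\]
We assume that each $g_c$ is locally finite. A power of $\tau$ is then locally
finite, hence so is $\tau$.

Put $t_c=z^{1/N_c}$ and $A_c=\C\LS{t_c}\subset\Lambda$. Forming $\Lambda$ with
$t_c$ in place of $z$ gives the same ring, with monodromy $\mu^{N_c}$. Let
$\B_c$ be the invariants of $\mu^{N_c}\otimes g_c^{-1}$ in $\Lambda\otimes V$.
It is a vertex $A_c$-algebra for the Taylor map in $z$.
\end{notation}

As in Lemma~\ref{lem:form}, $\Lambda\otimes_{A_c}\B_c=\Lambda\otimes V$. So a
$\B_c$-module structure $F_c$ extends to a $\Lambda$-linear map
$\Lambda\otimes V\to\Lambda\otimes_K\E$, again denoted $F_c$.

\begin{proposition}\label{prop:cycles}
For every vertex algebra $V$, the formula $F_c(a)=Y_M(\x_a^{i_c},z)$ gives a
bijection between weak $\tau$-twisted $V^{\otimes N}$-module structures on $M$
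and supercommuting module structures for $\B_1,\dots,\B_r$. The same linear
maps commute with the fields on the two sides.
\end{proposition}

\begin{proof}
Take $A=\prod A_c$, $\B=\prod\B_c$, and $E=\C\LS{z^{1/m}}\subset\Lambda$ with
$m$ divisible by all $N_c$. The elements of $I$ are the maps
$\iota(c,k)=\mu^k|_{A_c}$ with $k\in\Z/N_c$. Let $\Theta=\mu\otimes\tau^{-1}$
act on $\Lambda\otimes V^{\otimes N}$. Place $\B_c$ in position $i_c$, where
it is fixed by $\Theta^{N_c}$. Since $\Theta^k$ is $\mu^k$-semilinear, we have
homomorphisms
\[
 \B^{\iota(c,k)}\longrightarrow\Lambda\otimes V^{\otimes N},\qquad
 e\otimes b\longmapsto e\,\Theta^k(b).
\]
After extending scalars to $\Lambda$, this map is an isomorphism onto the copy
of $\Lambda\otimes V$ in position $\sigma^{-k}(i_c)$. Each position occurs
once. Taking the tensor product gives
\[
 \Lambda\otimes_K\Nm\B=\Lambda\otimes_E\bigotimes_\iota\B^\iota
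 \cong\Lambda\otimes V^{\otimes N}.
\]
The operator $\mu\otimes1$ on the left sends $j_\iota(b)$ to
$j_{\mu\iota}(b)$, so it corresponds to $\Theta$. Taking invariants yields
$\Nm\B\cong\mathcal V(V^{\otimes N},\tau)$. Now apply Theorem~\ref{thm:norm}
and Lemma~\ref{lem:form}.
\end{proof}

\begin{remark}
For $g_c=\id$ we have $\B_c=A_c\otimes V$. Its modules are the
$\phi$-coordinated $V$-modules of \cite{Li11,BLP15} for
$\phi(t,x)=(t^{N_c}+x)^{1/N_c}$.
\end{remark}

\subsection{The operator \texorpdfstring{$\Delta_N$}{Delta}}

\begin{definition}\label{def:wqc}
A graded vertex algebra is \textbf{weakly quasi-conformal} if it has even
operators $L_n$ of degree $-n$, for $n\ge-1$, such that $L_{-1}=T$, $L_0=H$,
\begin{equation}\label{eq:commutator}
 [L_m,Y(a,y)]=\sum_{n=-1}^m\binom{m+1}{n+1}y^{m-n}\,Y(L_na,y)\qquad(m\ge-1),
\end{equation}
and each vector lies in a finite-dimensional subspace stable under all $L_n$
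with $n\ge0$.
\end{definition}

The last condition is automatic when the real parts of the weights are bounded
below. Examples are vertex operator superalgebras and the quasi-conformal
vertex algebras of \cite[Chapter 6]{FBZ04}, among them the universal affine
vertex algebras at all levels.

For any graded $V$, put
\[
 Y[a,x]=Y(e^{xH}a,e^x-1)=\sum_{k\in\Z}a_{[k]}x^{-k-1}.
\]
We have $\partial_xY[a,x]=Y[(T+H)a,x]$. An \textbf{$N$-dilation} is an even
linear bijection $\Delta$ of $V$ with
\begin{equation}\label{eq:dilation}
 \Delta\,Y[a,Nx]b=Y[\Delta a,x]\Delta b.
\end{equation}
An \textbf{infinitesimal dilation} is an even operator $D$ with
\begin{equation}\label{eq:infinitesimal}
 [D,Y[a,x]]=Y[Da,x]+x\,Y[(T+H)a,x].
\end{equation}
In terms of coefficients these conditions read
\begin{equation}\label{eq:coefficients}
\begin{aligned}
 \Delta(a_{[k]}b)&=N^{k+1}(\Delta a)_{[k]}\Delta b,\\
 D(a_{[k]}b)&=(Da)_{[k]}b+a_{[k]}Db-(k+1)a_{[k]}b.
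\end{aligned}
\end{equation}

\begin{lemma}\label{lem:covariance}
For an even linear bijection $\Delta$, put $\Delta(t)=t^H\Delta t^{-NH}$. Then
$\Delta$ is an $N$-dilation if and only if
\begin{equation}\label{eq:covariance}
 \Delta(t)\,Y(a,(t+y)^N-t^N)b=Y(\Delta(t+y)a,y)\Delta(t)b\qquad(a,b\in V).
\end{equation}
\end{lemma}

\begin{proof}
Take $a,b$ homogeneous, substitute $y=t(e^x-1)$, and use
$t^HY(a,u)t^{-H}=Y(t^Ha,tu)$. The two sides of \eqref{eq:covariance} become
the images of the two sides of \eqref{eq:dilation} under the invertible
operator $(te^x)^{-N\wt a}\,t^{-N\wt b}\,t^H$.
\end{proof}

\begin{lemma}\label{lem:infinitesimal}
Put $c_n=(-1)^{n-1}/(n(n+1))$ for $n\ge1$.
\begin{enumerate}
\item If $V$ is weakly quasi-conformal, then $L[0]=H+\sum_{n\ge1}c_nL_n$ is a
diagonalizable infinitesimal dilation, and
\[
 \Delta_N:=N^{-L[0]}
\]
is a locally finite $N$-dilation fixing $\vac$.
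\item If the weights of $V$ are integral and bounded below, and $V$ has an
infinitesimal dilation, then $V$ is weakly quasi-conformal.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider an even operator $D=\sum_{n\in\Z}D_n$, where $D_n$ has degree $-n$
and the sum is finite on each vector. Put $y=e^x-1$ and divide
\eqref{eq:infinitesimal} by $e^{x\wt a}$. It becomes
\[
 [D,Y(a,y)]=\sum_n(1+y)^{-n}Y(D_na,y)
 +\log(1+y)\,Y\bigl(((1+y)T+H)a,y\bigr).
\]
Give $y$ degree $-1$ and separate the homogeneous parts. We have
$(1+y)\log(1+y)=y+\sum_{m\ge1}c_my^{m+1}$ and
$\log(1+y)=\sum_{m\ge1}(m+1)c_my^m$. So for $m\ge1$ the part lowering degree
by $m$ is
\begin{multline*}
 [D_m,Y(a,y)]=\sum_{n\le m}\binom{-n}{m-n}y^{m-n}Y(D_na,y)\\
 +c_m\bigl(y^{m+1}Y(Ta,y)+(m+1)y^mY(Ha,y)\bigr).
\end{multline*}
The terms with $n\le0$ vanish, because $0\le-n<m-n$. For $1\le n\le m$ we have
$c_n\binom{-n}{m-n}=c_m\binom{m+1}{n+1}$. Hence these identities are exactly
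\eqref{eq:commutator} for $L_m=D_m/c_m$, $m\ge1$. The cases $m=-1,0$ of
\eqref{eq:commutator} hold in every graded vertex algebra. This proves (ii).

For $D=L[0]$ the only other nonzero homogeneous part is
$[H,Y(a,y)]=Y((H+yT)a,y)$, which holds. So $L[0]$ is an infinitesimal
dilation. It is locally finite and differs from $H$ by an operator lowering
weights by positive integers. A vector of weight $\lambda$ is therefore killed
by $\prod_{j=0}^k(L[0]-\lambda+j)$ for large $k$, and $L[0]$ is
diagonalizable. By \eqref{eq:coefficients}, if $a,b$ have eigenvalues
$\lambda,\lambda'$, then $a_{[k]}b$ has eigenvalue $\lambda+\lambda'-k-1$.
Thus $N^{-L[0]}$ is an $N$-dilation. Taking $a=\vac$ in
\eqref{eq:infinitesimal} gives $L[0]\vac=0$.
\end{proof}

\begin{remark}
For a VOA, $\Delta_N$ is the operator $\Delta_N(1)$ of \cite{BDM02}. Both
represent the coordinate change $u\mapsto(1+u)^N-1$, which is the flow of
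$(1+u)\log(1+u)\partial_u$ at time $\log N$.
\end{remark}

\section{From a homomorphism to a conformal structure}\label{sec:converse}

In this section $V$ is $\Z$-graded with weights bounded below, $N\ge2$, and
$\sigma$ is an $N$-cycle.

\begin{definition}
An even linear bijection $\Delta$ of $V$ is a \textbf{comparison operator} if
there is a continuous graded homomorphism
$\varphi\colon\UU_\sigma(V^{\otimes N})\to\dil N\UU(V)$ with
\[
 \varphi(J_{n/N}(\x_a))=J_n(\Delta a)\qquad(a\in V,\ n\in\Z).
\]
\end{definition}

\begin{lemma}\label{lem:comparison}
Every comparison operator is an $N$-dilation.
\end{lemma}

\begin{proof}
Pull back the admissible graded $\UU(V)$-module $V$ along $\varphi$. This
gives a $\sigma$-twisted module in which $\x_a$ has the field
$Y(\Delta(t)a,t)$, where $t=z^{1/N}$. By Proposition~\ref{prop:cycles}, these
fields form a module for $\C\LS t\otimes V$. Substitute $x=(t+y)^N-t^N$ in its
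product axiom, and evaluate the product of fields using the $V$-module $V$.
The result is
\[
 Y\bigl(\Delta(t)Y(a,(t+y)^N-t^N)b,\,t\bigr)
 =Y\bigl(Y(\Delta(t+y)a,y)\Delta(t)b,\,t\bigr).
\]
The map $v(t)\mapsto Y(v(t),t)$ is injective on $V[t^{\pm1}]$, since
$Y(v(t),t)\vac=e^{tT}v(t)$. Hence \eqref{eq:covariance} holds, and
Lemma~\ref{lem:covariance} applies.
\end{proof}

\subsection{Differentiating a single dilation}

We call $V$ \textbf{M\"obius} if it is equipped with an even operator $S$ of
degree $-1$ such that $S\vac=0$, $[S,T]=2H$ and
\[
 [S,Y(a,y)]=Y((S+2yH+y^2T)a,y).
\]

\begin{proposition}\label{prop:differentiate}
Let $\Delta$ be an $N$-dilation. If $\Delta$ is locally finite, or if $V$ is
M\"obius, then $V$ has an infinitesimal dilation.
\end{proposition}

\begin{proof}
Suppose that $\Delta$ is locally finite, with generalized eigenspaces $V^\xi$.
By \eqref{eq:coefficients}, $a_{[k]}b\in V^{N^{k+1}\xi\eta}$ for $a\in V^\xi$
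and $b\in V^\eta$. Since $N$ has infinite order in $\C^\times$ and $\Q$ is
divisible, there is a homomorphism $\ell\colon\C^\times\to\Q$ with
$\ell(N)=-1$. The operator acting as $\ell(\xi)$ on $V^\xi$ is an
infinitesimal dilation.

Now let $V$ be M\"obius and $\Delta$ arbitrary. Extend scalars to
$\C[\varepsilon]$, where $\varepsilon^2=0$. Say that an even operator $X$ has
\emph{exponent} $\alpha\in\C[\varepsilon]$ if
\[
 [X,Y[a,x]]=e^{\alpha x}\,Y[Xa,x]\qquad(a\in V).
\]
Exponents add under commutators. By \eqref{eq:dilation}, $X$ has exponent
$\alpha$ if and only if $\Delta X\Delta^{-1}$ has exponent $N\alpha$. The
operator $T$ has exponent $-1$, because $Te^{xH}=e^{-x}e^{xH}T$. The operator
$Q=S+2H+T$ has exponent $1$, because
\[
 [Q,Y(a,e^x-1)]=Y((S+2e^xH+e^{2x}T)a,e^x-1)
\]
and $(S+2e^xH+e^{2x}T)e^{xH}=e^xe^{xH}Q$.

We next show that a non-integral exponent can be varied. Write $X=\sum_nX_n$
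with $X_n$ of degree $-n$. Separating degrees as in
Lemma~\ref{lem:infinitesimal}, we see that $X$ has exponent $\alpha$ if and
only if
\[
 [X_m,Y(a,y)]=\sum_{n\le m}\binom{\alpha-n}{m-n}y^{m-n}Y(X_na,y)
 \qquad(m\in\Z).
\]
Suppose that $\alpha$ is not an integer modulo $\varepsilon$. Define units
$w_n(\alpha)$, $n\in\Z$, by $w_0=1$ and $w_n=(\alpha-n)w_{n+1}$. Then
$w_n/w_m=(m-n)!\binom{\alpha-n}{m-n}$ for $n\le m$, so the condition becomes
\[
 [w_mX_m,Y(a,y)]=\sum_{n\le m}\frac{y^{m-n}}{(m-n)!}\,Y(w_nX_na,y).
\]
Here $\alpha$ enters only through the operators $w_n(\alpha)X_n$. Thus, for
$\beta\equiv\alpha$ modulo $\varepsilon$, the operator
\[
 \sum_nw_n(\alpha)w_n(\beta)^{-1}X_n
\]
has exponent $\beta$. The sum is finite on each vector and is congruent to $X$
modulo $\varepsilon$.

Apply this to $X=\Delta^{-1}T\Delta$, whose exponent $-1/N$ is not an integer,
with $\beta=(-1+\varepsilon)/N$. Conjugating back by $\Delta$ gives an
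operator $T+\varepsilon T'$ of exponent $-1+\varepsilon$. Then
\[
 \tfrac12[Q,T+\varepsilon T']=T+H+\varepsilon D,\qquad D=\tfrac12[Q,T'],
\]
has exponent $\varepsilon$. The coefficient of $\varepsilon$ in this statement
is \eqref{eq:infinitesimal}.
\end{proof}

\subsection{Recovering the conformal vector}

A M\"obius vertex algebra is \textbf{self-dual of CFT type} if it is purely
even, $V=\bigoplus_{n\ge0}V_n$ with $V_0=\C\vac$ and $\dim V_n<\infty$, and it
has a nondegenerate symmetric bilinear form with $(Tb,c)=(b,Sc)$ and
\begin{equation}\label{eq:invariant}
 (Y(a,y)b,c)=\bigl(b,Y(e^{yS}(-y^{-2})^Ha,y^{-1})c\bigr).
\end{equation}

\begin{proposition}\label{prop:vector}
If such a $V$ is weakly quasi-conformal, it has a conformal vector $\omega$
with $\omega_{(0)}=T$, $\omega_{(1)}=H$ and $\omega_{(2)}=S$.
\end{proposition}

\begin{proof}
We first make the $L_n$ compatible with $S$. Call $X$ a pseudoderivation if
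$X(y)=e^{-y\operatorname{ad}T}X$ is polynomial in $y$ and
$[X,Y(a,y)]=Y(X(y)a,y)$. Pseudoderivations form a Lie algebra containing $S$.
Taking $a=\vac$ in \eqref{eq:commutator} gives $L_m\vac=0$ by induction.
Applying \eqref{eq:commutator} to $\vac$ and taking the coefficient of $y$
then gives
\begin{equation}\label{eq:chain}
 [L_m,T]=(m+1)L_{m-1}\qquad(m\ge0).
\end{equation}
It follows that \eqref{eq:commutator} holds for a sequence if and only if the
sequence consists of pseudoderivations satisfying \eqref{eq:chain}. Put
$L'_{-1}=T$, $L'_0=H$, $L'_1=S$ and
\[
 L'_2=L_2+\tfrac32[S,L_1],\qquad
 L'_{n+1}=\tfrac1{n-1}[L'_n,S]\quad(n\ge2).
\]
Then $[L'_2,T]=3L_1+\frac32(2S-2L_1)=3S$. Inductively, for $n\ge2$,
\[
 [L'_{n+1},T]=\frac{(n+1)(n-2)+2n}{n-1}\,L'_n=(n+2)L'_n.
\]
So the $L'_n$ satisfy \eqref{eq:commutator}.

Write $\langle v\rangle=(\vac,v)$. This functional vanishes on $TV$, on $SV$,
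and on $V_n$ for $n>0$. Define $\omega\in V_2$ by
$(\omega,v)=\langle L'_2v\rangle$. For all $b$,
\[
 (S\omega,b)=\langle L'_2Tb\rangle=\langle TL'_2b+3Sb\rangle=0,
\]
so $S\omega=0$. The operators $\omega_n=\omega_{(n+1)}$ therefore satisfy
$[\omega_n,S]=(n-1)\omega_{n+1}$. They also satisfy \eqref{eq:commutator} and
\eqref{eq:chain}, as do the modes of any even vector. By \eqref{eq:invariant},
$(\omega,v)=\langle\omega_2v\rangle$.

Put $d_n=L'_n-\omega_n$ for $n\ge-1$. Then $\langle d_2v\rangle=0$ for all
$v$. Taking commutators with $T$ and with $S$ gives $\langle d_nv\rangle=0$
for all $n\ge-1$. For a polynomial $f=\sum f_ku^k$, put
$d_f=\sum f_kd_{k-1}$. The commutator formula reads
$[d_f,Y(a,y)]=Y(d_{f(y+u)}a,y)$. Each $\langle Y(a,y)b\rangle$ is a Laurent
polynomial, so we may set $y=1$ and obtain
\[
 0=\langle Y(d_{f(1+u)}a,1)b\rangle+\langle Y(a,1)d_fb\rangle.
\]
Given homogeneous $a,b$ and $n\ge-1$, choose $f\equiv u^{n+1}$ modulo $u^k$
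and $f\equiv0$ modulo $(u-1)^k$, with $k$ large. Then $d_{f(1+u)}a=0$ and
$d_fb=d_nb$. Hence the monomial $\langle Y(a,y)d_nb\rangle$ vanishes. This
holds for all $a$, so \eqref{eq:invariant} and nondegeneracy give $d_nb=0$.

Thus $\omega_n=L'_n$ for $n\ge-1$. In particular $\omega_{(0)}\omega=T\omega$,
$\omega_{(1)}\omega=2\omega$ and $\omega_{(2)}\omega=0$. By weights,
$\omega_{(3)}\omega\in\C\vac$ and the higher products vanish. These are the
Virasoro relations.
\end{proof}

\section{Main results and applications}\label{sec:main}

\subsection{Main theorems}

\begin{theorem}\label{thm:main}
Let $V$ be a weakly quasi-conformal vertex superalgebra. Let $\tau$ be as in
Notation~\ref{nota:wreath}, and suppose that each $g_c$ commutes with the
$L_n$. Put $h_c=g_ce^{2\pi\ii(1-N_c)H}$.
\begin{enumerate}
\item Weak $\tau$-twisted $V^{\otimes N}$-module structures $Y_M$ on a
superspace $M$ correspond bijectively to supercommuting weak $h_c$-twisted
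$V$-module structures $Y_M^c$, $1\le c\le r$, through
\begin{equation}\label{eq:fields}
 Y_M(\x_a^{i_c},z)=Y_M^c(\Delta_{N_c}(t_c)a,t_c),\qquad t_c=z^{1/N_c}.
\end{equation}
This is an isomorphism of categories.
\item There is an isomorphism of almost-canonically seminormed rings
\[
 \varphi\colon\UU_\tau(V^{\otimes N})\xrightarrow{\ \sim\ }
 \dil{N_1}\UU_{h_1}(V)\ctensor\cdots\ctensor\dil{N_r}\UU_{h_r}(V)
\]
which sends $J_{n/N_c}(\x_a^{i_c})$ to $J_n(\Delta_{N_c}a)$ in the $c$-th
factor, for all $a\in V$ and $n\in\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $c$. Write $t=t_c$ and $\nu=\mu^{N_c}$, and view $R=\Delta_{N_c}(t)$ as a
$\Lambda$-linear bijection of $\Lambda\otimes V$. The operator $\Delta_{N_c}$
commutes with $g_c$ and with $e^{2\pi\ii H}$. Hence
$\nu R\nu^{-1}=e^{2\pi\ii(1-N_c)H}R$, and
\[
 (\nu\otimes h_c^{-1})R=R(\nu\otimes g_c^{-1}).
\]
Thus $R$ maps $\B_c$ onto the algebra $\mathcal V(V,h_c)$ formed in the
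variable $t$. By Lemmas~\ref{lem:infinitesimal} and~\ref{lem:covariance}, $R$
fixes $\vac$ and satisfies \eqref{eq:R} for $\rho(t)=t^{N_c}$ and $u,v\in V$.
The Taylor maps of $\Lambda$ in $z$ and in $t$ agree under
$x=(t+y)^{N_c}-t^{N_c}$, so \eqref{eq:R} holds on all of $\Lambda\otimes V$.
Proposition~\ref{prop:cycles}, Lemma~\ref{lem:coordinate} and
Lemma~\ref{lem:form} now give (i). They also show that the same linear maps
commute with the fields on the two sides.

Comparing the terms of \eqref{eq:fields} without logarithms gives
\begin{equation}\label{eq:modes}
 J_{n/N_c}(\x_a^{i_c})=J_n^c(\Delta_{N_c}a)\quad\text{on }M,
\end{equation}
where $J^c_n$ denotes the modes of $Y^c_M$. Let $M$ be $\C$-graded. We claim
that each mode $J_n(u)$, $u\in V^{\otimes N}$, has degree $-n$ if and only if
each $J_n^c(a)$ has degree $-n/N_c$. One direction is \eqref{eq:modes}. For
the other, consider the homogeneous $u$ such that the coefficient of
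$z^{-n-\wt u}(\log z)^k$ in $Y_M(u,z)$ has degree $-n$ for all $n,k$. They
include the $\x_a^{i_c}$ by \eqref{eq:fields}, and hence all $\x_a^i$ by
equivariance. By \eqref{eq:product} they are closed under all products
$u_{(j)}v$. So they span $V^{\otimes N}$, which proves the claim.

Consequently (i) matches the admissible graded modules of the two rings in
(ii). Lemma~\ref{lem:reconstruct} provides $\varphi$, and \eqref{eq:modes}
gives its values.
\end{proof}

\begin{remark}
For a vertex operator superalgebra, every automorphism is locally finite and
commutes with the $L_n$. The theorem then applies to all of
$\Aut(V)\wr\mathfrak S_N$, and $h_c$ is $g_c$ or $g_c$ times the parity
automorphism according as $N_c$ is odd or even.

If the weights are integral and $\tau^m=\id$, one may replace $\Lambda$ by
$\kk\LS{z^{1/m}}$ and $\mu$ by a generator of its Galois group. The proof then
works over any field of characteristic zero containing the $m$-th roots of
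unity. So the theorems of \cite[\S10]{GZ26} on enveloping algebras are
recovered over their original fields.
\end{remark}

\begin{theorem}\label{thm:converse}
Let $V$ be a $\Z$-graded vertex superalgebra with weights bounded below, and
fix $N\ge2$.
\begin{enumerate}
\item A locally finite comparison operator exists if and only if $V$ is weakly
quasi-conformal.
\item If $V$ is M\"obius, a comparison operator exists if and only if $V$ is
weakly quasi-conformal.
\item If $V$ is M\"obius and self-dual of CFT type, a comparison operator
exists if and only if $V$ is a VOA whose conformal vector induces the given
M\"obius structure.
\end{enumerate}
In each case, the condition for this one $N$ implies the isomorphism of
Theorem~\ref{thm:main} for all permutations of all tensor powers.
\end{theorem}

\begin{proof}
If $V$ is weakly quasi-conformal, then $\Delta_N$ is a locally finite
comparison operator by Theorem~\ref{thm:main}, since $e^{2\pi\ii H}=\id$.
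Conversely, a comparison operator is an $N$-dilation by
Lemma~\ref{lem:comparison}. In cases (i) and (ii),
Proposition~\ref{prop:differentiate} produces an infinitesimal dilation, and
Lemma~\ref{lem:infinitesimal} shows that $V$ is weakly quasi-conformal. Part
(iii) follows from (ii) and Proposition~\ref{prop:vector}.
\end{proof}

\subsection{Zhu algebras}

For an almost-canonically seminormed ring, put
\[
 \NN^{+}U=\bigcup_{s>0}\NN^sU,\qquad
 \mathsf A(U)=\bigoplus_{\re p=0}(U/\NN^+U)_p.
\]
For a VOA and $g$ of finite order, $\mathsf A(\UU_g(V))$ is the twisted Zhu
algebra; see \cite[\S4]{GZ26}. For general $g$, the use of all imaginary
degrees follows the zero-mode algebra of \cite{HY19}.

\begin{corollary}
In the setting of Theorem~\ref{thm:main},
\[
 \mathsf A(\UU_\tau(V^{\otimes N}))\cong
 \mathsf A(\UU_{h_1}(V))\otimes\cdots\otimes\mathsf A(\UU_{h_r}(V)).
\]
\end{corollary}

\begin{proof}
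Rescaling does not change the algebra $\mathsf A$. The quotient of
$U\ctensor U'$ by $\NN^+$ is $(U/\NN^+U)\otimes(U'/\NN^+U')$. The degrees in
both factors have nonnegative real part, so the part of real degree zero is
$\mathsf A(U)\otimes\mathsf A(U')$.
\end{proof}

Let $\widetilde V$ be the universal affine vertex algebra of $\mathfrak{sl}_2$
at the critical level $-2$, with $(e,f)=1$ and $(h,h)=2$. It is
quasi-conformal, with $L_n\vac=0$ and $[L_n,a_m]=-ma_{m+n}$ for
$a\in\mathfrak{sl}_2$. The Segal--Sugawara vector
\[
 s=\tfrac12\bigl(e_{-1}f_{-1}+f_{-1}e_{-1}+\tfrac12h_{-1}^2\bigr)\vac
\]
is central, and the commutation relations give $L_1s=0$ and $L_2s=-3\vac$.
This is the familiar fact that $s$ transforms as a projective connection
\cite{FBZ04}. The ideal generated by $s$ is stable under $L_1$, so the
quotient $V=\widetilde V/(s)$ is M\"obius. Put
$C=\frac12(ef+fe+\frac12h^2)\in U(\mathfrak{sl}_2)$.

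\begin{proposition}\label{prop:critical}
For this $V$ and an $N$-cycle $\sigma$, where $N\ge1$,
\[
 \mathsf A(\UU_\sigma(V^{\otimes N}))\cong
 U(\mathfrak{sl}_2)\Big/\Bigl(C-\frac{N^2-1}4\Bigr).
\]
For $N\ge2$ this algebra is not isomorphic to $\mathsf A(\UU(V))$. Hence there
is no isomorphism of graded topological algebras between
$\UU_\sigma(V^{\otimes N})$ and $\dil N\UU(V)$.
\end{proposition}

\begin{proof}
We have $L[0]s=2s+\frac12\vac$. So $s+\frac14\vac$ has eigenvalue $2$, and
\[
 \Delta_Ns=N^{-2}\Bigl(s-\frac{N^2-1}4\vac\Bigr).
\]
By equivariance, the $\sigma$-twisted $V^{\otimes N}$-modules are the
$\sigma$-twisted $\widetilde V^{\otimes N}$-modules on which the field of
$\x_s$ vanishes. Apply Theorem~\ref{thm:main} to $\widetilde V$. With
Lemma~\ref{lem:reconstruct}, it identifies $\UU_\sigma(V^{\otimes N})$ with
the quotient of $\dil N\UU(\widetilde V)$ by the closed ideal generated by the
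central elements $J_n(\Delta_Ns)$.

The degree-zero part of this ideal is the closed span of the products
$uJ_n(\Delta_Ns)=J_n(\Delta_Ns)u$ with $u\in\UU(\widetilde V)_n$. For $n\ne0$
one of the two factors has negative degree, so the product lies in $\NN^+$.
Thus only $J_0(\Delta_Ns)$ contributes to $\mathsf A$.

Modules for $\widetilde V$ are the smooth modules of level $-2$ for the affine
Lie algebra. Therefore $\UU(\widetilde V)/\NN^+$ is the module induced from
$U(\mathfrak{sl}_2)$, and $\mathsf A(\UU(\widetilde V))=U(\mathfrak{sl}_2)$.
The class of $J_0(s)$ is $C$, which proves the formula. A one-dimensional
$\mathfrak{sl}_2$-module is trivial and has $C=0$. So the displayed algebra
has a one-dimensional module exactly when $N=1$.
\end{proof}

\subsection{Arbitrary characteristic}

Let $\kk$ again be any field, and let $A$ be a cover of degree $N$ with $r$
factors. For a vertex algebra $V$ over $\kk$,
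\[
 \Nm(A\otimes V)=(E\otimes V^{\otimes N})^{\Gal(E/K)},
\]
where the Galois group acts on $E$ and permutes the factors through its action
on $I$. In view of Lemma~\ref{lem:form}, we call modules for this algebra
\textbf{$A$-twisted $V^{\otimes N}$-modules}. For example, in characteristic
$p$ the cover $z=t^p/(1-t^{p-1})$ is the Artin--Schreier extension
$w^p-w=z^{-1}$, with $w=t^{-1}$. It twists $V^{\otimes p}$ by a $p$-cycle,
although $\kk$ has no primitive $p$-th root of unity.

\begin{recollection}[Huang's formula {\cite[Lemma 6.5.6]{FBZ04}}]
On a quasi-conformal vertex algebra over $\Q$ with nonnegative integral
weights, a coordinate change $\varrho(u)=\sum_{i\ge1}\varrho_iu^i$ acts by an
operator $R(\varrho)$ fixing $\vac$, and
\[
 R(\varrho)Y(a,\varrho(y))=Y(R(\varrho_y)a,y)R(\varrho),\qquad
 \varrho_y(u)=\varrho(y+u)-\varrho(y).
\]
\end{recollection}

Call an integral form $V_\Z$ \textbf{coordinate-stable} if, for indeterminate
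$\varrho_i$, the operators $R(\varrho)^{\pm1}$ preserve
$\Z[\varrho_1^{\pm1},\varrho_2,\dots]\otimes V_\Z$. The vacuum module of a
Chevalley Lie algebra at an integral level is an example, since coordinate
changes act on it by substitution in the loop variable.

\begin{corollary}\label{cor:wild}
Let $V=\kk\otimes V_\Z$ with $V_\Z$ coordinate-stable. For every cover $A$,
tame or wild, the category of $A$-twisted $V^{\otimes N}$-modules is
isomorphic to the category of weak $V^{\otimes r}$-modules.
\end{corollary}

\begin{proof}
Huang's formula holds over $\Z[\varrho_1^{\pm1},\varrho_2,\dots]$. Specialize
it to $\varrho(u)=\rho_c(t_c+u)-\rho_c(t_c)$, whose linear coefficient
$\rho_c'$ is invertible in $A_c$. The coefficients of $\varrho_y$ become those
of $\varrho$ with $t_c$ replaced by $t_c+y$. We thus obtain a bijection $R$ of
$A_c\otimes V$ satisfying \eqref{eq:R}. By Theorem~\ref{thm:norm} and
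Lemma~\ref{lem:coordinate}, an $A$-twisted module is a superspace with $r$
supercommuting weak $V$-module structures. By Theorem~\ref{thm:norm} for the
cover $K^r$, this is a weak $V^{\otimes r}$-module.
\end{proof}

\end{document}
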